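\documentclass[10pt]{amsart}
\usepackage{amssymb}

\DeclareMathOperator{\Ker}{Ker}
\newcommand{\dec}{\mathrm{dec}}
\newcommand{\dbZ}{\mathbb{Z}}
\newcommand{\calR}{\mathcal{R}}
\newcommand{\Lam}{\Lambda}
\newcommand{\eps}{\epsilon}
\newcommand{\inv}{^{-1}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}
\newtheorem*{thmD}{Theorem D}
\newtheorem*{thmE}{Theorem E}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Cochains and quotients of absolute Galois groups]{Descent of cochains and the quotients of absolute Galois groups which determine Galois cohomology}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{absolute Galois group, Galois cohomology, descending central sequence, Steinberg relation}
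\subjclass[2020]{Primary 12G05; Secondary 12F10, 20E18}

\begin{abstract}
Let $F$ be a field containing a root of unity of prime power order $q$.
Chebolu, Efrat and Min\'a\v c deduced from the norm residue theorem that $H^*(G_F,\dbZ/q)$ is the decomposable part of the cohomology of the third $q$-central quotient $G_F^{[3]}$.
We give a deduction in a few lines, which uses only the formula for the coboundary of a $1$-cochain.
The same formula yields their converse theorems, an explicit model of $G_F^{[3]}$, and the sharp form of the result due to Efrat and Min\'a\v c.
\end{abstract}

\maketitle

\section{Introduction}
Little is known about the structure of the absolute Galois group $G_F$ of a general field $F$.
Its cohomology is much better understood: the norm residue theorem of Merkurjev--Suslin, Rost and Voevodsky presents it by generators of degree $1$ and relations of degree $2$.
Chebolu, Efrat and Min\'a\v c \cite{CEM} showed that, as a consequence, the whole cohomology ring can be read from a quotient of $G_F$ of nilpotency class at most $2$.
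The purpose of this note is to give a shorter and more elementary proof of their theorem.

Fix a power $q>1$ of a prime $p$.
Unless otherwise stated, fields contain a primitive $q$th root of unity.
For a profinite group $G$ write $H^*(G)=H^*(G,\dbZ/q)$, with trivial action, and let $H^*(G)_\dec$ be the subring generated by $H^1(G)$.
Put
\[
G^{(1)}=G,\qquad G^{(i+1)}=(G^{(i)})^q[G^{(i)},G],\qquad G^{[i]}=G/G^{(i)}.
\]
The main theorem of \cite{CEM} is the following.

\begin{thmA}
Inflation $H^*(G_F^{[3]})_\dec\to H^*(G_F)$ is an isomorphism.
\end{thmA}

It is accompanied there by three converse statements, which we also reprove.
Here $G(p)$ is the maximal pro-$p$ quotient of $G$.

\begin{thmB}
The groups $H^1(G_F)$ and $H^2(G_F)$, with the cup product and the Bockstein map $\beta\colon H^1(G_F)\to H^2(G_F)$, determine $G_F^{[3]}$ up to isomorphism.
\end{thmB}

\begin{thmC}
A homomorphism $\pi\colon G_{F_1}\to G_{F_2}$ induces an isomorphism $H^*(G_{F_2})\to H^*(G_{F_1})$ if and only if it induces an isomorphism $G_{F_1}^{[3]}\to G_{F_2}^{[3]}$.
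\end{thmC}

\begin{thmD}
Assume only that $F_1,F_2$ contain a primitive $p$th root of unity.
A homomorphism $\pi\colon G_{F_1}(p)\to G_{F_2}(p)$ is bijective if and only if the induced map $G_{F_1}^{[3]}\to G_{F_2}^{[3]}$ is bijective.
\end{thmD}

Efrat and Min\'a\v c \cite{EM} later found the smallest quotient for which Theorem~A holds.
Let $G_{(3)}=G^{\delta q}[G^{(2)},G]$, where $\delta=1$ for odd $p$ and $\delta=2$ for $p=2$.

\begin{thmE}
For a normal subgroup $N$ of $G_F$, inflation $H^*(G_F/N)_\dec\to H^*(G_F)$ is an isomorphism if and only if $N\leq (G_F)_{(3)}$.
\end{thmE}

The proof of Theorem A rests on one observation.
A relation $\chi\cup\psi=0$ in $H^2(G)$ is witnessed by a function $c$ with
\[
c(gh)=c(g)+c(h)-\chi(g)\psi(h).
\]
The last term disappears when $g$ or $h$ lies in $G^{(2)}$, and this forces $c$ to be a function on $G^{[3]}$.
So the defining relations of $H^*(G_F)$ already hold in $H^*(G_F^{[3]})$, which is the theorem.

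In \cite{CEM}, Theorem A is obtained from the duality between $R/R^q[R,G]$ and $H^1(R)^G$, a comparison of two $5$-term sequences, and a functorial quadratic hull of graded algebras.
The proof in \cite{EM} develops the duality further and uses covers by free groups.
Our proof of Theorem A, given in full in \S\ref{sec descent}, needs none of these.
Like the earlier proofs, it takes the norm residue theorem as input.
Some such input is unavoidable, since Theorem A includes the surjectivity of the Galois symbol.
The remaining sections treat Theorems B--E, with no use of transgression, spectral sequences or free presentations.

The theorems are not new, and the ideas have the following precedents.
For $q=2$, Theorem A is due to Adem, Karagueuzian and Min\'a\v c \cite[Th.~3.14]{AKM}.
They remark in \cite[\S3]{AKM} that the Steinberg relations occur among the $k$-invariants of $G_F^{[3]}$ because they correspond to quotients $\dbZ/4$ and $D_4$; this is the closest antecedent of our argument that we know.
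More generally, a triple $(\chi,\psi,c)$ as above is a representation in a Heisenberg group, a standard device (see \cite{Dwyer}, \cite{EMatzri}, \cite{Topaz}).
Lemma \ref{descent} is a cochain form of \cite[Lemma 5.5]{CEM}, which is credited there to an idea of Bogomolov \cite[Lemma 3.3]{Bog}; see \cite{BT} for the parallel statement about function fields.
According to \cite{CEM}, Nguyen Quang Do proved Theorem A in degree $2$ by means of embedding problems, in unpublished notes.
Proposition \ref{Stallings} is the criterion of Stallings \cite{Stallings} and Serre \cite{Serre65}.
The formula in Lemma \ref{collection} is a version of the classical link between commutators, powers, cup products and Bocksteins (\cite{Labute}, \cite[\S3.9]{NSW}, \cite{Topaz}).
What we add is that working with the cochains themselves makes the intermediate theory unnecessary.

\section{Cohomological preliminaries}
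Groups are profinite, subgroups are closed, and maps are continuous.
We write $\Lam=\dbZ/q$, $n^g=g\inv ng$ and $[n,g]=n\inv n^g$.
The coboundary of a map $c\colon G\to\Lam$ is
\[
\partial c(g,h)=c(g)+c(h)-c(gh).
\]
Thus $H^1(G)$ consists of the \textbf{characters} of $G$, that is, the homomorphisms $G\to\Lam$.
Every character vanishes on $G^{(2)}$.
The cup product of characters $\chi,\psi$ is the class of the cocycle $(g,h)\mapsto\chi(g)\psi(h)$.

Let $T$ be the tensor algebra of the $\Lam$-module $H^1(G)$, and let $\omega\colon T\to H^*(G)_\dec$ be the epimorphism given by cup products.
We say that $G$ has \textbf{quadratic relations} if the two-sided ideal $\Ker(\omega)$ is generated by elements of degree $2$.
A choice of a primitive $q$th root of unity gives the Kummer isomorphism $F^\times/(F^\times)^q\to H^1(G_F)$, $a\mapsto(a)$.

\begin{thm}[Norm residue theorem \cite{MS}, \cite{Voe}, \cite{HW}]
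\label{NR}
For $G=G_F$ one has $H^*(G)=H^*(G)_\dec$, and the ideal $\Ker(\omega)$ is generated by the tensors $(a)\otimes(1-a)$ with $a\in F\setminus\{0,1\}$.
\end{thm}

After \S\ref{sec descent} we also use three standard facts about profinite groups.
\begin{enumerate}
\item[(P1)]
Characters separate the points of an abelian group of exponent dividing $q$, and $H^1(G)$ is the Pontrjagin dual of $G^{[2]}$.
\item[(P2)]
Every projection $G\to G/N$ has a continuous section $s$ with $s(1)=1$ \cite[I, \S1.2]{SerreCG}.
\item[(P3)]
For $i\geq2$, a subgroup of $G^{[i]}$ which maps onto $G^{[2]}$ equals $G^{[i]}$.
Indeed, $G^{[i]}$ is pro-$p$ and its Frattini subgroup contains $G^{(2)}/G^{(i)}$.
\end{enumerate}

\section{Descent of cochains}
\label{sec descent}

\begin{lem}
\label{descent}
Let $M$ be a normal subgroup of $G$, and let $c\colon G\to\Lam$ satisfy $\partial c(g,h)=0$ whenever $g\in M$ or $h\in M$.
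Then $c$ vanishes on $M^q[M,G]$ and is constant on its cosets.
\end{lem}
\begin{proof}
The hypothesis says that
\begin{equation}
\label{additive}
c(gn)=c(g)+c(n)=c(ng)\qquad(g\in G,\ n\in M).
\end{equation}
In particular $c|_M$ is a homomorphism, so it kills $M^q$.
Applying $c$ to $ng=gn^g$ gives $c(n)=c(n^g)$, so it also kills $[M,G]$.
By (\ref{additive}), $c$ is then constant on the cosets of $M^q[M,G]$.
\end{proof}

\begin{thm}
\label{main}
Suppose that $G$ has quadratic relations, and let $N\leq G^{(3)}$ be normal in $G$.
Then inflation $H^*(G/N)_\dec\to H^*(G)_\dec$ is an isomorphism.
\end{thm}
\begin{proof}
The groups $G$ and $G/N$ have the same characters, so $\omega$ factors as
\[
T\xrightarrow{\ \bar\omega\ }H^*(G/N)_\dec\xrightarrow{\ \inf\ }H^*(G)_\dec.
\]
Both $\omega$ and $\bar\omega$ are onto.
It therefore suffices to show that $\bar\omega$ kills $\Ker(\omega)$, and by hypothesis we need only check this in degree $2$.
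If $\sum_k\chi_k\otimes\psi_k\in\Ker(\omega)$, then
\begin{equation}
\label{relation}
\partial c(g,h)=\sum_k\chi_k(g)\psi_k(h)
\end{equation}
for some $c\colon G\to\Lam$.
By Lemma \ref{descent} with $M=G^{(2)}$, the map $c$ factors through $G^{[3]}$, hence through $G/N$.
So (\ref{relation}) is an identity on $G/N$, and $\sum_k\chi_k\cup\psi_k=0$ in $H^2(G/N)$.
\end{proof}

\begin{proof}[Proof of Theorem A]
By Theorem \ref{NR}, $G_F$ has quadratic relations and $H^*(G_F)=H^*(G_F)_\dec$.
Take $N=G_F^{(3)}$ in Theorem \ref{main}.
\end{proof}

\begin{rem}
Theorem \ref{main} contains the group-theoretic version \cite[Th.~6.6(a)]{CEM} of Theorem A.
The hypothesis there is that $\Ker(\omega)$ is spanned by pure tensors in which some two factors have zero cup product.
Modulo the relations $\chi\otimes\psi+\psi\otimes\chi$, which have degree $2$, these factors can be made adjacent.
Hence such a group has quadratic relations.
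\end{rem}

\section{Morphisms of cohomology rings}
The converse theorems require a supply of cochains to which Lemma \ref{descent} applies.

\begin{lem}
\label{extension}
Let $M$ be normal in $G$, let $s$ be a section of $G\to G/M$ with $s(1)=1$, and let $u$ be a character of $M$ which vanishes on $[M,G]$.
Define $c(s(v)n)=u(n)$ for $v\in G/M$, $n\in M$.
Then $c$ extends $u$, and for $g,h\in G$ with images $v,w\in G/M$ one has
\[
\partial c(g,h)=-u\bigl(s(vw)\inv s(v)s(w)\bigr).
\]
In particular, $\partial c$ is inflated from a cocycle of $G/M$, and vanishes when $g\in M$ or $h\in M$.
\end{lem}
\begin{proof}
Write $g=s(v)n$ and $h=s(w)m$.
Then $gh=s(vw)\cdot\bigl(s(vw)\inv s(v)s(w)\bigr)n^{s(w)}m$, and $u(n^{s(w)})=u(n)$.
\end{proof}

\begin{prop}
\label{Stallings}
Let $\pi\colon G_1\to G_2$ be a homomorphism such that $\pi^*$ is bijective on $H^1$ and injective on $H^2$.
Then all the induced maps $\pi^{[i]}\colon G_1^{[i]}\to G_2^{[i]}$ are isomorphisms.
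\end{prop}
\begin{proof}
By (P1), $\pi^{[2]}$ is bijective, so by (P3) every $\pi^{[i]}$ is onto.
Assume that $\pi^{[i]}$ is bijective for some $i\geq2$, and suppose that $t\in G_1\setminus G_1^{(i+1)}$ satisfies $\pi(t)\in G_2^{(i+1)}$.
Then $t\in G_1^{(i)}$.
Choose a character $u$ of $G_1^{(i)}$ which vanishes on $G_1^{(i+1)}$ but not at $t$, and extend it to $c\colon G_1\to\Lam$ by Lemma \ref{extension}.

The cocycle $\partial c$ comes from $G_1^{[i]}\cong G_2^{[i]}$, so it is the pull-back of a cocycle $z$ of $G_2$ which vanishes when either argument lies in $G_2^{(i)}$.
Since $\pi^*$ is injective on $H^2$, we have $z=\partial c'$ for some $c'\colon G_2\to\Lam$.
Then $c-c'\circ\pi$ is a character of $G_1$, so it vanishes at $t\in G_1^{(2)}$.
Hence $c'(\pi(t))=u(t)\neq0$.
But $c'$ vanishes on $G_2^{(i+1)}$ by Lemma \ref{descent}, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem C]
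If $\pi^*$ is an isomorphism, then so is $\pi^{[3]}$, by Proposition \ref{Stallings}.
The converse follows from Theorem A, since inflation is functorial.
\end{proof}

\begin{proof}[Proof of Theorem D]
Only the ``if'' part needs proof.
The third $p$-central quotient of a group is also the third $p$-central quotient of its third $q$-central quotient, so we may assume that $q=p$.

Let $G$ be either of the groups $G_{F_j}$, and let $M=\Ker(G\to G(p))$.
Since $G/M^p[M,G]$ is pro-$p$, we have $M=M^p[M,G]$.
Each class in $H^2(G(p))$ is represented by a cocycle which vanishes when either argument is $1$.
If this cocycle inflates to $\partial c$ on $G$, then $c$ factors through $G(p)$ by Lemma \ref{descent}.
Thus the second of the inflation maps
\[
H^2(G^{[3]})_\dec\to H^2(G(p))\to H^2(G)
\]
is injective.
Their composite is bijective by Theorem A, so the first map is bijective.

Consequently, if $\pi^{[3]}$ is an isomorphism, then $\pi^*$ is bijective on $H^2$, as well as on $H^1$.
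By Proposition \ref{Stallings}, all $\pi^{[i]}$ are isomorphisms.
A pro-$p$ group $P$ is the inverse limit of the groups $P^{[i]}$, so $\pi$ is an isomorphism.
\end{proof}

\section{A cohomological model of $G^{[3]}$}
\label{sec model}
In this section we assume that $H^1(G)$ is a free $\Lam$-module, with a totally ordered basis $(\chi_i)_{i\in I}$.
By (P1), $\chi=(\chi_i)\colon G\to\Lam^I$ is onto with kernel $G^{(2)}$.
Applying a section as in (P2) to the unit vectors $e_i\in\Lam^I$, we obtain elements $x_i\in G$ such that $\chi(x_i)=e_i$ and every open subgroup contains almost all $x_i$.

For $a\in\Lam$ let $\langle a\rangle\in\{0,\dots,q-1\}$ be its representative, and define the carry $\eps(a,b)\in\{0,1\}$ by
$\langle a\rangle+\langle b\rangle=\langle a+b\rangle+q\,\eps(a,b)$.
The Bockstein map $\beta$ is the connecting map of $0\to\dbZ/q\to\dbZ/q^2\to\dbZ/q\to0$.
Thus $\beta(\psi)$ is the class of $(g,h)\mapsto\eps(\psi(g),\psi(h))$.
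To a finitely supported family $r=(\lambda_i,\mu_{ij})_{i,j\in I}$ in $\Lam$ we attach the cocycle
\[
z_r(a,b)=\sum_i\lambda_i\,\eps(a_i,b_i)+\sum_{i,j}\mu_{ij}\,a_ib_j
\]
of $\Lam^I$.
Its pull-back $\chi^*z_r$ to $G$ has class $\sum\lambda_i\beta(\chi_i)+\sum\mu_{ij}\chi_i\cup\chi_j$.
Let $\calR$ be the set of all $r$ for which this class is $0$.

\begin{lem}
\label{collection}
Every character $u$ of $G^{(2)}$ which vanishes on $G^{(3)}$ extends to a map $c\colon G\to\Lam$ such that $\partial c=\chi^*z_r$ for some $r\in\calR$ with $\lambda_i=-u(x_i^q)$ for all $i$.
\end{lem}
\begin{proof}
It suffices to construct $c$ on $G^{[3]}$, so assume that $G^{(3)}=1$.
Then $G^{(2)}$ is central of exponent dividing $q$.
Set $s(a)=\prod_ix_i^{\langle a_i\rangle}$, with the factors in increasing order.
In each finite quotient of $G$ almost all $x_i$ are trivial, so $s$ is a well-defined continuous section of $\chi$.
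Collecting terms in each finite quotient gives
\[
s(a)s(b)=s(a+b)\prod_ix_i^{q\eps(a_i,b_i)}\prod_{i>j}[x_i,x_j]^{a_ib_j}.
\]
By Lemma \ref{extension}, $u$ extends to a map $c$ with $\partial c=\chi^*z_r$, where $\lambda_i=-u(x_i^q)$, $\mu_{ij}=-u([x_i,x_j])$ for $i>j$, and $\mu_{ij}=0$ otherwise.
The family $r$ is finitely supported because $u$ is continuous, and it lies in $\calR$ because $\chi^*z_r$ is a coboundary.
\end{proof}

Let $E$ be the profinite group $\Lam^I\times\Lam^\calR$ with the multiplication
\[
(a,y)(b,y')=\bigl(a+b,\ (y_r+y'_r-z_r(a,b))_{r\in\calR}\bigr).
\]

\begin{thm}
\label{model}
$G^{[3]}$ is isomorphic to the subgroup of $E$ generated by the elements $(e_i,0)$, $i\in I$.
\end{thm}
\begin{proof}
For $r\in\calR$ choose $c_r\colon G\to\Lam$ with $\partial c_r=\chi^*z_r$.
As $c_r(1)=0$, we have $c_r(x_i)=0$ for almost all $i$.
After subtracting the character $\sum_ic_r(x_i)\chi_i$, this holds for all $i$.
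Then $\rho=(\chi,(c_r)_r)\colon G\to E$ is a homomorphism with $\rho(x_i)=(e_i,0)$.
By Lemma \ref{descent} it factors through $G^{[3]}$, and by (P3) its image is the stated subgroup.

Now let $t\in\Ker(\rho)$, so that $t\in G^{(2)}$.
For $u$, $c$ and $r$ as in Lemma \ref{collection}, the map $c-c_r$ is a character of $G$, whence $u(t)=c_r(t)=0$.
Since $u$ was arbitrary, $t\in G^{(3)}$.
\end{proof}

\begin{proof}[Proof of Theorem B]
We first check that $A=F^\times/(F^\times)^q\cong H^1(G_F)$ is free over $\Lam$.
If $a^p=b^q$ in $F^\times$, then $a=\zeta b^{q/p}$ with $\zeta^p=1$, and $\zeta$ is a $(q/p)$th power in $F$.
So every element of order $p$ in $A$ is a $(q/p)$th power.
Being of bounded exponent, $A$ is a direct sum of cyclic groups (Pr\"ufer's theorem), and the last sentence shows that all the nontrivial summands have order $q$.

Hence Theorem \ref{model} applies to $G_F$.
The set $\calR$, the group $E$ and its elements $(e_i,0)$ are defined solely in terms of a basis of $H^1(G_F)$, the group $H^2(G_F)$, and the maps $\cup$ and $\beta$.
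\end{proof}

\section{The minimal quotient}
We begin with two remarks, valid for every profinite group $G$.
First, $G^{(3)}\leq G_{(3)}$.
Indeed, modulo $[G^{(2)},G]$ the group $G^{(2)}$ is central and is generated by the elements $g^q$ and $[g,h]$; moreover $(g^q)^q\in G^{\delta q}$ and $[g,h]^q\equiv[g^q,h]\equiv1$.
Second,
\begin{equation}
\label{square}
\psi\cup\psi=\tbinom q2\beta(\psi)\qquad(\psi\in H^1(G)),
\end{equation}
because the map $f(a)=\binom{\langle a\rangle}2$ on $\Lam$ has coboundary $\partial f(a,b)=\binom q2\eps(a,b)-ab$.

\begin{proof}[Proof of Theorem E]
Let $G=G_F$, and suppose that $N\leq G_{(3)}$.
For $c$ as in (\ref{relation}), induction on $m$ gives
\[
c(g^m)=mc(g)-\tbinom m2\sum_k\chi_k(g)\psi_k(g),
\]
which is $0$ for $m=\delta q$.
Since $c$ is a homomorphism on $G^{(2)}$ and kills $[G^{(2)},G]$, it vanishes on $G_{(3)}$.
By (\ref{additive}) it factors through $G/N$, and the proof of Theorem A applies unchanged.

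Conversely, suppose that inflation is an isomorphism.
In degree $1$ this gives $N\leq G^{(2)}$.
Let $u$ be any character of $G^{(2)}$ which vanishes on $G_{(3)}$, and take $c$ and $r$ from Lemma \ref{collection}.
Then $\delta\lambda_i=-u(x_i^{\delta q})=0$, so each $\lambda_i$ is a multiple of $\binom q2$ in $\Lam$.
By (\ref{square}), the pull-back of $z_r$ to $G/N$ has a decomposable class.
This class inflates to $0$ in $H^2(G)$, so it is $0$.
Thus $\partial c=\partial c'$ for some $c'\colon G\to\Lam$ which factors through $G/N$.
The character $c-c'$ vanishes on $N$, so $u(t)=c'(t)=c'(1)=c(1)=0$ for every $t\in N$.
As $u$ was arbitrary, (P1) gives $N\leq G_{(3)}$.
\end{proof}

\end{document}
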